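\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\divisor}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\setlist{topsep=4pt,itemsep=1pt}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
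\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}

\title{Geometry of vastly real linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a real algebraic curve of genus $g$ whose real locus has $s$ components. A linear system of dimension $2k+1$ on $X$ is vastly real if none of its members has more than $2k$ non-real points. We prove that for $k\geq1$ such a system exists only when $s=g+1$, which answers a question of Kummer and Sinn. This is the extremal case of a general inequality: if the members of a system of dimension $r$ have at most $2\nu$ non-real points, then $r\leq\max\{2\nu+s-g,\ \nu+\varepsilon\}$ for an explicit $\varepsilon\in\{0,1\}$. The inequality is sharp for every $\nu$ and every topological type of real curve. We then determine all line bundles that carry a vastly real system. As an application, we prove that a higher secant variety of a real curve which does not fill the ambient space can be hyperbolic only for an $M$-curve, and we classify the smooth linearly normal curves for which this happens.
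\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Unless stated otherwise, a real curve is a smooth, projective and geometrically irreducible curve over $\RR$, and line bundles and linear systems are defined over $\RR$. A real curve $X$ is \emph{dividing} if $X(\CC)\setminus X(\RR)$ is disconnected. By a theorem of Ahlfors \cite{Ahlfors} (see also \cite{Gabard}), this topological property is detected by linear systems: $X$ is dividing if and only if it carries a pencil whose members consist of real points.

In a system of larger dimension, non-real points cannot be avoided. A pair of conjugate points imposes at most two real conditions, so a system of dimension $2k+1$ always has a member with at least $2k$ non-real points. Kummer and Sinn \cite{KS} call the system \emph{vastly real} if no member has more. They constructed such systems for all $k$ on every \emph{$M$-curve}, that is, on every real curve of genus $g$ whose real locus has the maximal number $g+1$ of components. They left the following question open \cite[Introduction]{KS}.

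\begin{quote}
\emph{Is there a vastly real system of dimension at least $5$ on a curve that is not an $M$-curve?}
\end{quote}

The two smaller dimensions behave in opposite ways. In dimension $1$, every dividing curve occurs, by the theorem of Ahlfors. In dimension $3$, the vastly real embeddings are the maximally writhed links of Mikhalkin and Orevkov \cite{MO}, and Kummer and Sinn deduced from that theory that only $M$-curves occur. We show that the answer is negative in all higher dimensions. More generally, we find the largest dimension of a linear system with a prescribed bound on its non-real points, for every topological type of real curve.

The question comes from the geometry of secant varieties. A real variety $Y\subset\PP^n$ of dimension $m$ is \emph{hyperbolic} if there is a real linear space $E$ of codimension $m+1$, disjoint from $Y$, such that the projection $Y\to\PP^m$ from $E$ sends non-real points to non-real points. For a curve $C\subset\PP^n$, let $\sigma_k(C)$ be the closure of the union of the $k$-planes spanned by $k+1$ points of $C$. For $M$-curves, Kummer and Sinn characterized the hyperbolicity of $\sigma_k(C)$ in terms of vastly real systems. Agostini, Kummer and Park \cite{AKP} studied these systems further in their work on determinantal representations of secant varieties. Our results show that the restriction to $M$-curves is forced.

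Our method belongs to the topological theory of interpolation. The evaluation determinant of a space of functions restricts the topology of their domain. This goes back to Mairhuber \cite{Mairhuber} for real functions and to Schoenberg and Yang \cite{SY} for complex functions. Cohen and Handel \cite{CH} expressed obstructions of this kind by Stiefel--Whitney classes on configuration spaces. We apply their idea on the quotient of $X(\CC)\setminus X(\RR)$ by conjugation, using families of divisors in which two points are allowed to collide. The resulting inequality has the shape of the Riemann--Roch--Clifford bound. Real versions of Clifford's theorem for complete systems were given by Huisman \cite{Huisman} and Monnier \cite{Monnier}. Those involve the degree, whereas our bound holds for incomplete systems and does not depend on the degree.

The plan of the paper is the following. Section~\ref{sec:prelim} collects two facts on non-real zeros and describes the quotient surface. In Section~\ref{sec:bound} we compute the contribution of a cross-cap and of a handle, and we prove the inequality. In Section~\ref{sec:extremal} we construct extremal systems by Sturm--Hurwitz conditions and by double covers. Section~\ref{sec:classification} contains the classification results and the application to secant varieties.

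We first state the general inequality. If $X$ has genus $g$ and $X(\RR)$ has $s$ components, we call
\[
a=a(X):=g+1-s
\]
the \emph{defect} of $X$. Thus $M$-curves are the curves of defect $0$. The \emph{topological type} of $X$ consists of $g$, $s$ and the information whether $X$ is dividing.

\begin{theoremA}
Let $X$ be a real curve of defect $a$ and let $\nu\geq0$ be an integer. Put $\varepsilon=1$ if $X$ is dividing and $\nu$ is even, and put $\varepsilon=0$ otherwise.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If every member of a linear system of dimension $r$ on $X$ has at most $2\nu$ distinct non-real points, then
\[
r\leq\max\{2\nu+1-a,\ \nu+\varepsilon\}.
\]
\item If the maximum equals $2\nu+1-a$, then the bound is attained on $X$ itself.
\item In all cases, the bound is attained on some curve of the same topological type as $X$.
\item Let $r\geq a$. Every linear system of dimension $r$ on $X$ has a member with at least $2\lfloor(r+a)/2\rfloor$ distinct non-real points, and for some system of dimension $r$ no member has more.
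\end{enumerate}
\end{theoremA}

The extremal case answers the question of Kummer and Sinn, together with its analogue in even dimension.

\begin{theoremB}
Let $X$ be a real curve and let $k\geq1$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a vastly real system of dimension $2k+1$ on $X$ if and only if $X$ is an $M$-curve.
\item There is a system of dimension $2k$ on $X$ whose members have at most $2k$ distinct non-real points if and only if $a(X)\leq1$.
\end{enumerate}
\end{theoremB}

The remaining results describe what occurs on $M$-curves. A line bundle $L$ is \emph{even} on a component of $X(\RR)$ if its real points form a trivial line bundle over that circle, and \emph{odd} otherwise. Let $e(L)$ be the number of components on which $L$ is even.

\begin{theoremC}
Let $L$ be a line bundle of degree $d$ on a real curve $X$ of genus $g$, and let $k\geq1$. Then $|L|$ contains a vastly real system of dimension $2k+1$ if and only if
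\[
X\text{ is an $M$-curve}\qquad\text{and}\qquad d\geq 2k+g+1+e(L).
\]
In that case, let $X_0,\dots,X_g$ be the components of $X(\RR)$. Let $d_0,\dots,d_g$ be positive integers with sum $d-2k$ such that $d_i$ is odd exactly when $L$ is odd on $X_i$. Then the system can be chosen very ample and such that, for each $i$, the least number of points of a member on $X_i$ is $d_i$.
\end{theoremC}

As recorded in \cite[Section~6]{AKP}, the examples of \cite{KS} have type $(d_0,1,\dots,1)$. For $k=1$, every sequence $(d_0,\dots,d_g)$ is realized on some $M$-curve by \cite[Theorem~3]{MO}. For pencils, the analogous result is due to Kummer and Shaw \cite{KShaw}.

\begin{theoremD}
Let $k\geq1$ and $n\geq2k+2$. Let $C\subset\PP^n$ be a geometrically integral, nondegenerate and possibly singular curve of degree $d$ defined over $\RR$. Let $X$ be its normalization, $g$ the genus of $X$, and $L$ the pullback of $\OO(1)$ to $X$.
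\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\sigma_k(C)$ is hyperbolic, then $X$ is an $M$-curve and $d\geq2k+g+1+e(L)$.
\item If $C$ is smooth and linearly normal, then the converse holds.
\end{enumerate}
\end{theoremD}

\section{Non-real zeros and the quotient surface}\label{sec:prelim}

\textbf{Notation:} A linear system of dimension $r$ is given by a line bundle $L$ on $X$ and a real subspace $W\subset H^0(X,L)$ of dimension $r+1$. A subscript $\CC$ denotes complexification and a bar denotes complex conjugation. If $Z$ is a divisor on $X_\CC$, then $Z+\overline Z$ is defined over $\RR$ and has even multiplicity at every real point.

A section changes sign along $X(\RR)$ exactly at its zeros of odd order. Hence the number of zeros of a nonzero section on a component, counted with multiplicity, is odd exactly when $L$ is odd there. The same argument for a rational section shows that $\deg L$ is congruent modulo $2$ to the number of components on which $L$ is odd.

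\begin{definition}
For a linear system $W$, let $2\nu(W)$ be the largest number of distinct non-real zeros of a nonzero section in $W$. The system is \emph{vastly real} if $\dim W=2k+2$ and $\nu(W)\leq k$.
\end{definition}

This definition ignores multiplicities. The first lemma allows us to count them.

\begin{lemma}\label{lem:multiplicity}
If $W$ is base-point-free, then every nonzero $f\in W$ has at most $2\nu(W)$ non-real zeros counted with multiplicity.
\end{lemma}

\begin{proof}
Suppose that $f$ has $N$ non-real zeros counted with multiplicity. By Rouch\'e's theorem, every $f'\in W$ close to $f$ has at least $N$. By Bertini's theorem, the sections with reduced divisor contain a nonempty Zariski open subset of $W_\CC$. Such a subset meets every nonempty Euclidean open subset of $W$. So we may take $f'$ with reduced divisor, which gives $N\leq2\nu(W)$.
\end{proof}

The next lemma extends a standard property of totally real pencils.

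\begin{lemma}\label{lem:degree}
If $W\subset H^0(X,L)$ is vastly real with $\dim W=2k+2$, then $\deg L\geq2k+s+e(L)$.
\end{lemma}

\begin{proof}
Let $D$ be a set of $k$ pairs of conjugate non-real points. There are linearly independent sections $f_0,f_1\in W$ vanishing on $D$. No nonzero real combination of them has a non-real zero outside $D$.

Suppose that $f_0$ has no zero on some component of $X(\RR)$. The nonconstant function $\varphi=f_1/f_0$ attains its maximum on that component at a point $x$, so it is ramified at $x$. Near $x$, the set $\varphi^{-1}(\RR)$ consists of at least two arcs through $x$, and only one of them lies in $X(\RR)$. Hence there is a non-real point $p\notin D$ near $x$ with $\varphi(p)\in\RR$. The real section $f_1-\varphi(p)f_0$ vanishes at $p$, a contradiction.

Thus $f_0$ has a zero on every component. Counted with multiplicity, it has at least two on each component where $L$ is even. It also vanishes at the $2k$ points of $D$, and the inequality follows.
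\end{proof}

We now turn to topology. Let
\[
S:=\bigl(X(\CC)\setminus X(\RR)\bigr)/\text{conjugation}.
\]
If $X$ is dividing, we identify $S$ with one of the two components of $X(\CC)\setminus X(\RR)$. The following description is classical; see \cite{GH}.

\begin{lemma}\label{lem:surface}
Let $X$ be a real curve of defect $a$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $X$ is not dividing, then $a\geq1$ and $S$ contains pairwise disjoint one-sided simple closed curves $\gamma_1,\dots,\gamma_a$.
\item If $X$ is dividing, then $a$ is even and $S$ contains smooth simple closed curves $\alpha_i,\beta_i$, $1\leq i\leq a/2$, such that $\alpha_i$ and $\beta_i$ meet transversely in exactly one point and the sets $\alpha_i\cup\beta_i$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient of $X(\CC)$ by conjugation is a compact connected surface with interior $S$. It has $s$ boundary circles and Euler characteristic $1-g$. Attaching a disc to each circle gives a closed surface of Euler characteristic $2-a$.

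Conjugation reverses the orientation of $X(\CC)$, so $X(\CC)\setminus X(\RR)\to S$ is the orientation cover. Therefore $S$ is orientable if and only if $X$ is dividing. In that case $S$ is a punctured sphere with $a/2$ handles. Otherwise it is a sphere, possibly punctured, with $a\geq1$ cross-caps. We take a meridian and a longitude of each handle, or the core of each cross-cap.
\end{proof}

\section{Evaluation bundles and the dimension bound}\label{sec:bound}

Vanishing at $n$ fixed pairs of conjugate points costs $2n$ real conditions. In this section we let the points move, and we show that each cross-cap of $S$ saves one condition and each handle saves two. We fix a line bundle $L$ on $X$. For the properties of characteristic classes used below, see \cite{MS}.

\subsection{Cross-caps and handles}

Conjugation acts on the total space of $L_\CC$ by maps that are antilinear on fibers. Over $X(\CC)\setminus X(\RR)$, the quotient is a real vector bundle $\Lambda$ of rank $2$ on $S$. Every $f\in H^0(X,L)$ induces a continuous section of $\Lambda$, whose zeros are the pairs of conjugate non-real zeros of $f$.

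\begin{lemma}\label{lem:crosscap}
If $\gamma\subset S$ is a one-sided simple closed curve, then $w_1(\Lambda|_\gamma)\neq0$.
\end{lemma}

\begin{proof}
The loop $\gamma$ lifts to a path in $X(\CC)$ from a point $p$ to $\overline p$. Along this path the fibers of $L_\CC$ carry their complex orientation. The bundle $\Lambda|_\gamma$ is obtained by identifying the two end fibers by an antilinear isomorphism of complex lines, which reverses orientation. Hence $\Lambda|_\gamma$ is not orientable.
\end{proof}

For a handle we need two moving points. Let $X$ be dividing, and let $\alpha,\beta\subset S\subset X(\CC)$ be smooth simple closed curves that meet transversely in exactly one point $o$. The spaces
\[
F_{(x,y)}:=H^0(L_\CC|_{x+y}),\qquad (x,y)\in\alpha\times\beta,
\]
form a complex vector bundle $F$ of rank $2$ on the torus $\alpha\times\beta$. It is the pullback of the tautological bundle of $L_\CC$ on $\Sym^2X_\CC$. Every $f\in H^0(X,L)$ induces a continuous section of $F$, which vanishes at $(x,y)$ if and only if $\divisor(f)\geq x+y+\overline x+\overline y$. The Chern classes of tautological bundles are classical \cite[Chapter~VIII]{ACGH}, and we compute directly the one that we need.

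\begin{lemma}\label{lem:handle}
The real vector bundle underlying $F$ satisfies $w_2(F)\neq0$.
\end{lemma}

\begin{proof}
Let $L_\alpha$ and $L_\beta$ be the pullbacks of $L_\CC$ under the two projections of $\alpha\times\beta$. Both are trivial, because every complex line bundle on a circle is trivial. Evaluation at $x$ and at $y$ gives a bundle map $\rho:F\to L_\alpha\oplus L_\beta$. It is an isomorphism wherever $x\neq y$, that is, away from the single point $(o,o)$.

Choose a holomorphic coordinate $z$ and a holomorphic frame $u$ of $L_\CC$ near $o$. The classes of $u$ and $zu$ form a frame of $F$ near $(o,o)$. In this frame,
\[
\det\rho=\det\begin{pmatrix}1&z(x)\\1&z(y)\end{pmatrix}=z(y)-z(x).
\]
Since $\alpha$ and $\beta$ are transverse, this function has invertible real differential at $(o,o)$. Thus $\det\rho$ is a section of $\Hom(\det F,L_\alpha\otimes L_\beta)\simeq(\det F)^{-1}$ with exactly one zero, and this zero is nondegenerate. Hence $c_1(F)$ has degree $\pm1$. Its reduction modulo $2$ is $w_2(F)$.
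\end{proof}

\subsection{The dimension bound}

\begin{proposition}\label{prop:zeros}
Let $n\geq1$ and $0\leq b\leq\min\{a,n\}$, with $b$ even if $X$ is dividing. If $W\subset H^0(X,L)$ is a subspace with $\dim W>2n-b$, then some nonzero $f\in W$ has at least $2n$ non-real zeros counted with multiplicity.
\end{proposition}

\begin{proof}
We use the curves of Lemma~\ref{lem:surface}. If $X$ is not dividing, put
\[
T=\gamma_1\times\cdots\times\gamma_b,
\]
and let $G'$ be the direct sum of the pullbacks of the bundles $\Lambda|_{\gamma_i}$. If $X$ is dividing, put
\[
T=(\alpha_1\times\beta_1)\times\cdots\times(\alpha_{b/2}\times\beta_{b/2}),
\]
and let $G'$ be the direct sum of the pullbacks of the bundles $F$ on the tori $\alpha_i\times\beta_i$. For $b=0$, the space $T$ is a point.

In both cases $T$ is a closed manifold of dimension $b$, and $G'$ has real rank $2b$. By the Whitney formula, $w_b(G')$ is the cross product of the classes in Lemma~\ref{lem:crosscap} or in Lemma~\ref{lem:handle}. It is nonzero by the K\"unneth formula.

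Choose distinct points $q_1,\dots,q_{n-b}\in S$ outside the chosen curves. Let $G$ be the direct sum of $G'$ and the constant bundles with fibers $\Lambda_{q_j}$. Then $G$ has rank $2n$, and $w_b(G)\neq0$. Evaluation of sections defines a bundle map
\[
\operatorname{ev}:T\times W\longrightarrow G .
\]
If it were injective on every fiber, its cokernel would be a vector bundle of rank $2n-\dim W<b$ with the same Stiefel--Whitney classes as $G$. This is impossible. So there are $t\in T$ and a nonzero $f\in W$ with $\operatorname{ev}_t(f)=0$.

The curves belonging to different factors of $T$ are disjoint, and they avoid the points $q_j$. The vanishing conditions imposed by the summands of $G_t$ therefore have disjoint supports. Together they give $2n$ non-real zeros of $f$, counted with multiplicity.
\end{proof}

The next result is Theorem~A(1).

\begin{theorem}\label{thm:bound}
Let $W$ be a linear system of dimension $r$ with $\nu(W)\leq\nu$, and define $\varepsilon$ as in Theorem~A. Then $r\leq\max\{2\nu+1-a,\ \nu+\varepsilon\}$.
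\end{theorem}

\begin{proof}
The base divisor of $W$ is defined over $\RR$. Removing it preserves $r$ and does not increase $\nu(W)$, so we may assume that $W$ is base-point-free. Put
\[
n=\nu+1,\qquad b=\min\{a,\ \nu+1-\varepsilon\}.
\]
If $X$ is dividing, both $a$ and $\nu+1-\varepsilon$ are even, so $b$ is even. By Lemma~\ref{lem:multiplicity}, every nonzero section in $W$ has fewer than $2n$ non-real zeros counted with multiplicity. Proposition~\ref{prop:zeros} gives $r+1\leq2n-b$. Hence
\[
r\leq2\nu+1-b=\max\{2\nu+1-a,\ \nu+\varepsilon\}.\qedhere
\]
\end{proof}

\begin{remark}
If $X(\RR)$ is empty, then $a=g+1$ and $\varepsilon=0$. For a system of degree $d$ we may take $\nu=d/2$. Theorem~\ref{thm:bound} then reads $r\leq\max\{d-g,\ d/2\}$, which is the usual consequence of the theorems of Riemann--Roch and Clifford.
\end{remark}

\section{Sturm--Hurwitz systems and extremal curves}\label{sec:extremal}

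The two terms in Theorem~\ref{thm:bound} come from different constructions. The first is realized on every curve, and the second on double covers.

\subsection{Sturm--Hurwitz systems}

A periodic function that is orthogonal to the low harmonics changes sign many times. This is the Sturm--Hurwitz theorem \cite{Hurwitz}. We impose such conditions on each component of $X(\RR)$, and we include the classical argument. They take the place of the interlacing sections used in \cite{KS}.

\begin{proposition}\label{prop:sturm}
Let $L$ be a line bundle of degree $d$ on a real curve $X$ of defect $a$. For each component $X_i$ of $X(\RR)$, let $d_i$ be a positive integer which is odd exactly when $L$ is odd on $X_i$. Assume that $d-\sum_id_i=2\nu\geq0$. Then there is a subspace $W\subset H^0(X,L)$ with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\dim W\geq2\nu+2-a$.
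\item Every nonzero $f\in W$ has at least $d_i$ zeros of odd order on $X_i$, for every $i$.
\item If $Z$ is an effective divisor of degree $\nu+1$ on $X_\CC$, then $W\to H^0(L|_{Z+\overline Z})$ is injective.
\end{enumerate}
In particular, every nonzero section in $W$ has at most $2\nu$ non-real zeros.
\end{proposition}

\begin{proof}
Parametrize $X_i$ by $\theta\in\RR/2\pi\ZZ$. After a suitable continuous trivialization of the pullback of $L$ to $\RR$, every $f\in H^0(X,L)$ becomes a continuous real function $f_i$ with
\[
f_i(\theta+2\pi)=(-1)^{d_i}f_i(\theta).
\]
Let $\mathcal T_i$ be the span of the functions $\cos(m\theta/2)$ and $\sin(m\theta/2)$ with $0\leq m\leq d_i-2$ and $m\equiv d_i\pmod2$. Its dimension is $d_i-1$. Define
\[
W:=\Bigl\{f\in H^0(X,L):\ \int_0^{2\pi}f_i\,\tau\,d\theta=0\ \text{ for all $i$ and all }\tau\in\mathcal T_i\Bigr\}.
\]
By the Riemann--Roch theorem,
\[
\dim W\geq d+1-g-\sum_i(d_i-1)=2\nu+1-g+s=2\nu+2-a .
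\]
This proves (1).

Let $f\in W$ be nonzero, and let $\theta_1,\dots,\theta_q\in[0,2\pi)$ be its zeros of odd order on $X_i$. Then $q\equiv d_i\pmod2$. If $q<d_i$, then $q\leq d_i-2$, so the function
\[
\tau(\theta)=\prod_{l=1}^q\sin\frac{\theta-\theta_l}{2}
\]
belongs to $\mathcal T_i$. The product $f_i\tau$ does not change sign and has finitely many zeros in $[0,2\pi]$. Its integral is therefore nonzero, a contradiction. This proves (2).

Finally, suppose that a nonzero $f\in W$ vanishes on $Z+\overline Z$. The divisor $\divisor(f)-Z-\overline Z$ is effective of degree $d-2\nu-2$. Since $Z+\overline Z$ has even multiplicity at real points, this divisor contains every real zero of $f$ of odd order. By (2) there are at least $d-2\nu$ such zeros, a contradiction. This proves (3).
\end{proof}

\begin{corollary}\label{cor:first-term}
If $\nu\geq0$ and $0\leq r\leq2\nu+1-a$, then $X$ carries a linear system $W$ of dimension $r$ with $\nu(W)\leq\nu$.
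\end{corollary}

\begin{proof}
Let $L=\OO_X(D)$, where $D$ consists of one point on each component of $X(\RR)$ and $\nu$ pairs of conjugate non-real points. Apply Proposition~\ref{prop:sturm} with all $d_i=1$, and pass to a subspace of dimension $r+1$.
\end{proof}

\subsection{Double covers and sharpness}

\begin{proposition}\label{prop:second-term}
For every real curve $X$ and every $\nu\geq0$, there is a real curve $X'$ of the same topological type which carries a linear system $W$ of dimension $\nu+\varepsilon$ with $\nu(W)\leq\nu$.
\end{proposition}

\begin{proof}
Suppose first that $X$ is not dividing. Then $\varepsilon=0$, and $s\leq g$ by Lemma~\ref{lem:surface}. Let $X'$ be the smooth model of $y^2=P(x)$, where $P$ is a square-free real polynomial of degree $2g+2$ with negative leading coefficient and exactly $2s$ real roots. This curve has genus $g$, and its real locus has $s$ components.

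Since $P$ has non-real roots, the preimage of each open half-plane under $x$ is connected. These two preimages are dense in $X'(\CC)$, and their closures share the non-real points lying over real $x$ with $P(x)<0$. So $X'$ is not dividing. The pullback of $|\OO_{\PP^1}(\nu)|$ has dimension $\nu$ and degree $2\nu$, as required.

Suppose now that $X$ is dividing, so that $s\geq1$ and $a$ is even. Put $t=\lceil s/2\rceil$ and $u=2t-s\in\{0,1\}$. Let $Y$ be an $M$-curve of genus $t-1$. By Lemma~\ref{lem:surface} it is dividing, and the closure $B$ of one half of $Y(\CC)$ is a planar surface with $t$ boundary circles.

Choose $a+2-u$ interior points of $B$ and $u$ boundary circles. Their total number is even. Hence there is a double cover $B'\to B$ which is branched exactly at the chosen points and is nontrivial over exactly the chosen boundary circles. The bordered Riemann surface $B'$ is connected, because there is a branch point. It has $2t-u=s$ boundary circles, and
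\[
\chi(B')=2(2-t)-(a+2-u)=2-a-s=1-g .
\]
Its double is therefore a dividing real curve $X'$ of genus $g$ with $s$ real components. By reflection, the cover extends to a real morphism $\varphi:X'\to Y$ of degree $2$ with $\varphi^{-1}(Y(\RR))=X'(\RR)$.

Put $k=\lfloor\nu/2\rfloor$. By Corollary~\ref{cor:first-term}, the curve $Y$ carries a system $W_Y$ of dimension $2k+1=\nu+\varepsilon$ with $\nu(W_Y)\leq k$. The non-real zeros of $\varphi^*f$ lie over the non-real zeros of $f$. Hence $W=\varphi^*W_Y$ satisfies $\nu(W)\leq2k\leq\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Part (1) is Theorem~\ref{thm:bound}. Part (2) follows from Corollary~\ref{cor:first-term}, and part (3) follows from (2) and Proposition~\ref{prop:second-term}.

For (4), let $W$ have dimension $r\geq a$, and apply (1) with $\nu=\nu(W)$. Suppose that $r>2\nu+1-a$. Then $a\leq r\leq\nu+\varepsilon$, so
\[
2\nu+2\leq r+a\leq2\nu+2\varepsilon .
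\]
This forces $\varepsilon=1$ and $a=\nu+1$. But $\varepsilon=1$ implies that both $a$ and $\nu$ are even, a contradiction. Hence $2\nu\geq r+a-1$, that is, $\nu\geq\lfloor(r+a)/2\rfloor$. Corollary~\ref{cor:first-term} shows that this value is attained.
\end{proof}

\section{Classification and hyperbolic secant varieties}\label{sec:classification}

\subsection{Curves and line bundles with a vastly real system}

\begin{proof}[Proof of Theorem~B]
Both existence statements follow from Corollary~\ref{cor:first-term} with $\nu=k$. Conversely, let $W$ have dimension $r\in\{2k,2k+1\}$ and satisfy $\nu(W)\leq k$. Theorem~\ref{thm:bound} gives
\[
r\leq\max\{2k+1-a,\ k+\varepsilon\}.
\]
We have $k+\varepsilon<2k$. This is clear for $k\geq2$, and for $k=1$ it holds because $\varepsilon=0$. Therefore $a\leq2k+1-r$. For $r=2k+1$ this says $a=0$, and for $r=2k$ it says $a\leq1$.
\end{proof}

On an $M$-curve, the systems of Proposition~\ref{prop:sturm} have a stronger interpolation property, which also covers divisors with real or multiple points.

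\begin{lemma}\label{lem:interpolation}
Let $X$ be an $M$-curve, let $k\geq1$, and let $L$ be a line bundle of degree $d\geq2k+g+1+e(L)$. Then integers $d_0,\dots,d_g$ as in Theorem~C exist. For each such choice, the space $W$ of Proposition~\ref{prop:sturm} has dimension $2k+2$, and
\[
W_\CC\longrightarrow H^0(L_\CC|_{Z+\overline Z})
\]
is an isomorphism for every effective divisor $Z$ of degree $k+1$ on $X_\CC$.
\end{lemma}

\begin{proof}
We have $d\equiv g+1-e(L)\pmod2$, so $d-2k-(g+1+e(L))$ is a nonnegative even integer. Start with $d_i=1$ on the odd components and $d_i=2$ on the even ones, and add this integer to $d_0$. This gives an admissible choice.

For any admissible choice, Proposition~\ref{prop:sturm} applies with $\nu=k$ and $a=0$. It gives $\dim W\geq2k+2$, together with an injection of $W$ into the real vector space $H^0(L|_{Z+\overline Z})$ of dimension $2k+2$. This injection is an isomorphism, and it remains one after complexification.
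\end{proof}

\begin{proof}[Proof of Theorem~C]
The two conditions are necessary by Theorem~B and Lemma~\ref{lem:degree}. Assume that they hold, and take $W$ as in Lemma~\ref{lem:interpolation}. It is vastly real by Proposition~\ref{prop:sturm}.

Every effective divisor $Z'$ of degree $2$ on $X_\CC$ is contained in one of degree $k+1$. Hence $W_\CC\to H^0(L_\CC|_{Z'})$ is surjective, and $W$ is very ample.

Every nonzero section in $W$ has at least $d_i$ distinct zeros on $X_i$. Some nonzero section vanishes at $k$ pairs of conjugate non-real points. It has at most $d-2k=\sum_id_i$ real zeros counted with multiplicity, so it has exactly $d_i$ on each $X_i$.
\end{proof}

\subsection{Hyperbolic secant varieties}

We use two classical facts about an integral nondegenerate complex curve $C\subset\PP^n$, which may be singular. First, $\dim\sigma_k(C)=\min\{2k+1,n\}$; see \cite{Lange}. Second, the general position theorem \cite[Chapter~III, \S1]{ACGH} states that, for $n\geq2$, a general hyperplane meets $C$ in $\deg C\geq n$ distinct points, any $n$ of which are linearly independent. We need a variant for the hyperplanes through a fixed center.

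\begin{lemma}\label{lem:general-position}
Let $C\subset\PP^n$ be an integral nondegenerate complex curve and let $2\leq m<n$. Let $E$ be a linear space of codimension $m+1$, disjoint from $C$, such that the projection $\pi:C\to\PP^m$ from $E$ is injective. If $H$ is a general hyperplane containing $E$, then any $m+1$ distinct points of $H\cap C$ are linearly independent.
\end{lemma}

\begin{proof}
Call an $m$-tuple of points of $C$ \emph{good} if it is linearly independent and its span contains no further point of $C$. Since $m+1\leq n$, the general position theorem gives a dense open set $U$ of hyperplanes in $\PP^n$ such that any $m$ distinct points of $C$ on a hyperplane in $U$ form a good tuple.

Consider the pairs consisting of an independent $m$-tuple and a hyperplane containing it. They form a projective bundle over an open subset of the irreducible variety $C^m$. The pairs whose hyperplane lies in $U$ form a nonempty open subset, whose image in $C^m$ is open. Hence the tuples that are not good lie in a closed subset $R\subset C^m$ of dimension at most $m-1$.

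The hyperplanes of $\PP^m$ that are spanned by the image of a tuple in $R$ form a constructible set of dimension at most $m-1$. Choose a hyperplane $H'\subset\PP^m$ outside its closure which satisfies the general position theorem for $\pi(C)$. Let $H\supset E$ be the corresponding hyperplane of $\PP^n$.

Any $m$ distinct points of $H\cap C$ have distinct images in $H'\cap\pi(C)$, and these images span $H'$. The tuple therefore does not lie in $R$, so it is good. This proves the assertion.
\end{proof}

Kummer and Sinn proved the next implication for smooth $M$-curves \cite{KS}. We need it with no assumption on the real locus.

\begin{proposition}\label{prop:hyperbolic}
In the setting of Theorem~D, suppose that $\sigma_k(C)$ is hyperbolic with respect to $E$. Then the linear forms vanishing on $E$ define a vastly real system of dimension $2k+1$ on $X$.
\end{proposition}

\begin{proof}
Write $\PP^n=\PP(V)$ and $E=\PP(K)$, where $K\subset V$ is a real subspace of codimension $2k+2$. Since $C$ is nondegenerate, we may regard $W=K^\perp$ as a subspace of $H^0(X,L)$. As $k\geq1$, every secant line of $C$ lies in $\sigma_k(C)$ and so misses $E$. The projection from $E$ is therefore injective on $C(\CC)$.

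Suppose that $\nu(W)\geq k+1$. By Rouch\'e's theorem, the sections with at least $2k+2$ distinct non-real zeros contain a nonempty Euclidean open subset of $W$. This subset is Zariski dense in $W_\CC$. So it contains a section $f$ whose hyperplane $H$ avoids the singular points of $C$ and satisfies Lemma~\ref{lem:general-position} with $m=2k+1$. Then $H\cap C$ contains $2k+2$ linearly independent points
\[
[v_0],\dots,[v_k],\ [\overline v_0],\dots,[\overline v_k],\qquad v_i\in V_\CC .
\]

The $2k+2$ real vectors $\re v_i$, $\im v_i$ lie in $\ker f$, and $\dim(\ker f/K)=2k+1$. They are therefore dependent modulo $K$. Equivalently, there are complex numbers $c_i$, not all zero, such that
\[
y=\sum_{i=0}^kc_iv_i\qquad\text{satisfies}\qquad\im y\in K .
\]
The point $[y]$ lies on $\sigma_k(C)$, so it is not in $E$. Its image under the projection from $E$ is the class of $\re y$, which is real. On the other hand, $y$ and $\overline y$ are linearly independent, so $[y]$ is not real. This contradicts hyperbolicity.
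\end{proof}

\begin{proof}[Proof of Theorem~D]
Part (1) follows from Proposition~\ref{prop:hyperbolic} and Theorem~C.

For (2), we have $C=X$ and $\PP^n=\PP(V)$ with $V=H^0(X,L)^\vee$. Take $W$ as in Lemma~\ref{lem:interpolation}, and put $K=W^\perp\subset V$ and $E=\PP(K)$. Then $E$ has codimension $2k+2=\dim\sigma_k(C)+1$.

For an effective divisor $Z$ on $X_\CC$, let $\langle Z\rangle\subset V_\CC$ be the image of $H^0(L_\CC|_Z)^\vee$. If $\deg Z=k+1$, the dual of the isomorphism in Lemma~\ref{lem:interpolation} shows that
\begin{equation}\label{eq:direct}
\dim\langle Z\rangle=k+1\qquad\text{and}\qquad V_\CC=\langle Z+\overline Z\rangle\oplus K_\CC .
\end{equation}
The spaces $\PP\langle Z\rangle$ thus form a projective bundle over $\Sym^{k+1}X_\CC$, whose image is $\sigma_k(C)$. By \eqref{eq:direct}, this image is disjoint from $E$.

Let $y\in\langle Z\rangle$ be a nonzero vector such that $[y]$ projects to a real point. After rescaling $y$, its class in $(V/K)_\CC$ is real. Then
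\[
y-\overline y\in\langle Z+\overline Z\rangle\cap K_\CC=0 .
\]
Hence $[y]$ is real, and $\sigma_k(C)$ is hyperbolic with respect to $E$.
\end{proof}

\begin{remark}
Both numerical hypotheses in Theorem~D are needed. For $n=2k+1$, the variety $\sigma_k(C)$ is the whole space for every curve $C$. For $k=0$, it is the curve itself, and a smooth plane quartic with two nested ovals is hyperbolic although it has defect $2$.
\end{remark}

\end{document}
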